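\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RCA}{{\sf RCA}_0}
\newcommand{\WKL}{{\sf WKL}}

\begin{document}

\title{The Brouwer invariance theorems and weak K\"onig's lemma: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Answering a question of Stillwell, Kihara proved that invariance of domain and two forms of invariance of dimension are equivalent to weak K\"onig's lemma over $\RCA$.
We give a short proof which uses no dimension theory.
If weak K\"onig's lemma fails, then the points of $\R^3$ can be rounded continuously so that two of their three coordinates become integers.
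Iterating this one map embeds any Polish space into $\R^3$, and the embedding is decoded by taking medians.
\end{abstract}

\section{Introduction}

Can four real numbers be stored continuously in three?
Interleaving their digits does not work, because extracting a digit means rounding, and rounding is discontinuous.
Brouwer's invariance of dimension theorem says that no other method works either.
His theorem, however, depends on compactness.

The role of compactness was first understood for the fixed point theorem.
Orevkov \cite{Orevkov} constructed a computable retraction of the computable points of a square onto its boundary.
Building on this, Shioji--Tanaka \cite{ShTa} proved that the Brouwer fixed point theorem is equivalent over $\RCA$ to {\em weak K\"onig's lemma} ($\WKL$), the statement that every infinite binary tree has a path.
Stillwell \cite{Stillwell} asked for the strength of the invariance theorems, and Kihara \cite{Kihara} found the answer.

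Kihara's reversal develops dimension theory inside $\RCA$.
It passes from Orevkov's retraction through absolute extensors and inessential families to covering dimension.
It then proves N\"obeling's imbedding theorem by means of star refinements, Kuratowski mappings and general position.
In this article, we replace that development by one explicit map and one recursion.

\begin{Theorem}[Kihara \cite{Kihara}]\label{thm:main}
Over $\RCA$, the following are equivalent:
\begin{enumerate}
\item Weak K\"onig's lemma.
\item (Invariance of Domain) If $U\subseteq\R^m$ is open and $f\colon U\to\R^m$ is continuous and injective, then $f[U]$ is open.
\item (Invariance of Dimension I) For $m>n$, no continuous map $\R^m\to\R^n$ is injective.
\item (Invariance of Dimension II) For $m>n$, $\R^m$ does not embed topologically into $\R^n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (2)$\Rightarrow$(3), compose a continuous injection $\R^m\to\R^n$ with the inclusion of $\R^n$ as a proper linear subspace of $\R^m$; the resulting image is not open.
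Since embeddings are injective, (3) implies (4).
We prove (4)$\Rightarrow$(1) in Section \ref{sec:reversal} and (1)$\Rightarrow$(2) in Section \ref{sec:forward}.
\end{proof}

Our strategy for (4)$\Rightarrow$(1) is as follows.
From an infinite tree without a path, we obtain a continuous rounding map on $\R^3$ which fails in at most one coordinate.
To store a number $h\in[0,1/2]$ in a point, we round the point and add $h$ to all three coordinates.
Two coordinates now equal $h$ modulo $1$, so a majority vote recovers $h$.
Then we magnify by $10$ and store the next number.
In the limit, one point of $\R^3$ holds infinitely many numbers, each with error at most $1/6$, and this suffices to specify a point of any Polish space.

The statement we aim for, that under $\neg\WKL$ all Polish spaces embed into $\R^3$, is Kihara's.
The rounding map is a periodic, three-dimensional relative of Orevkov's retraction, although we construct it directly from the tree (see \cite[Section 1]{BLMP} for the geometry behind Orevkov's example).
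Building an embedding as a limit of maps into graphs is the classical Menger--N\"obeling scheme.
The use of ``two out of three'' has a precedent in the superposition theorems of Kolmogorov and Ostrand \cite{Ostrand}, and reading off data by a periodic function at successive scales has one in Schoenberg's space-filling curve \cite{Schoenberg}.

For (1)$\Rightarrow$(2), Kihara points out that known proofs, such as the one in Tao \cite[Section 6.2]{Tao}, can be formalized in $\WKL_0$.
To be self-contained, we write out a version of that argument, which goes back to Kulpa \cite{Kulpa}.
We do not address Kihara's questions about embeddings of $\R^3$ into $\R^2$ and homeomorphisms between Euclidean spaces.

\subsection{Preliminaries}

We use the standard codings of Simpson \cite[Chapter II]{Simpson}, and give $\R^m$ the maximum norm.
An open set is coded by a sequence of basic balls $B(a,r)$, where $a$ is in the given dense set and $r>0$ is rational.
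We say that $B(a',r')$ is {\em formally inside} $B(a,r)$ if $d(a,a')+r'<r$.
A partial continuous function is coded by a $\Sigma^0_1$ relation $(a,r)\Phi(b,s)$, read as ``$B(a,r)$ is mapped into the closed ball with center $b$ and radius $s$'' \cite[Definition II.6.1]{Simpson}.
The relation must be preserved by formally shrinking the first ball or enlarging the second.
It must also be {\em consistent}: $(a,r)\Phi(b,s)$ and $(a,r)\Phi(b',s')$ imply $d(b,b')\leq s+s'$.
The function is defined at $x$ if there are such entries with $x\in B(a,r)$ and $s$ arbitrarily small.
As in \cite{Kihara}, a {\em topological embedding} is a continuous $f\colon X\to Y$ together with a partial continuous function $\psi$ from $Y$ to $X$ such that $\psi(f(x))=x$ for all $x\in X$.

The following routine constructions are available in $\RCA$, uniformly in number parameters.
A $\Sigma^0_1$ condition on points which respects equality defines an open set \cite[Lemma II.5.7]{Simpson}.
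A Lipschitz map has a code once we know its values on the dense set and a Lipschitz constant; our sequences of Lipschitz maps always come with sequences of constants.
A uniform limit with a given rate of convergence has a code.
Finally, continuous maps $f_N$ on the members of an open cover $(O_N)_{N\in\N}$ can be {\em glued} if they agree on overlaps: for each $N$, list the entries for $f_N$ whose first ball is formally inside a ball of $O_N$.

\section{Proof of (4)$\Rightarrow$(1)}\label{sec:reversal}

\subsection{Continuous rounding}

\begin{Lemma}[$\RCA+\neg\WKL$]\label{lem:round}
There is a continuous map $g\colon\R^3\to\R^3$ such that, for every $u$, we have $\|g(u)-u\|\leq 1$ and at least two coordinates of $g(u)$ are integers.

Moreover, there are open sets $O_0\subseteq O_1\subseteq\cdots$ covering $\R^3$ and a sequence of Lipschitz maps $g_N\colon\R^3\to\R^3$ such that $g=g_N$ on $O_N$.
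\end{Lemma}

\begin{proof}
Let $T$ be an infinite binary tree with no path.
For a binary string $\sigma$, let $I_\sigma=[0.\sigma,\,0.\sigma+2^{-|\sigma|}]$, and put
\[K_n=\Z+\bigcup\{I_\sigma:\sigma\in T,\ |\sigma|=n\}.\]
These sets decrease, and no real $t$ lies in all of them.
Indeed, modulo $1$, $t$ has one or two binary expansions (they exist in $\RCA$, by treating dyadic rationals separately), and $t\notin K_n$ once they have left $T$.

Let $\sigma$ be the leftmost string of length $n$ in $T$.
Let $\rho_n\colon\R\to\R$ be the continuous staircase function which rises linearly from $j$ to $j+1$ on $j+I_\sigma$ for each $j\in\Z$, and is constant between these intervals.
Then $\rho_n$ maps each $[j,j+1]$ into itself, and takes integer values outside $K_n$.

We pass from $\rho_n$ to $\rho_{n+1}$ {\em one coordinate at a time}.
For $u\in\R^3$, let $s\mapsto P(u,s)$, $s\geq 0$, be the path which is linear between consecutive integers and satisfies
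\begin{align*}
P(u,3n)&=(\rho_n(u_1),\ \rho_n(u_2),\ \rho_n(u_3)),\\
P(u,3n+1)&=(\rho_{n+1}(u_1),\ \rho_n(u_2),\ \rho_n(u_3)),\\
P(u,3n+2)&=(\rho_{n+1}(u_1),\ \rho_{n+1}(u_2),\ \rho_n(u_3)).
\end{align*}
The whole path stays within distance $1$ of $u$.
Define
\[w_n(u)=\max\Bigl\{0,\ 1-2^n\min_i d(u_i,K_n)\Bigr\},\qquad \tau(u)=3\sum_{n\geq 0}w_n(u),\]
and put $g(u)=P(u,\tau(u))$.

The open sets $O_N=\{u:\min_i d(u_i,K_N)>2^{-N}\}$ increase and cover $\R^3$, and $w_n$ vanishes on $O_N$ for $n\geq N$.
Thus the sum is finite, and $g$ agrees on $O_N$ with the $2^{N+2}$-Lipschitz map $g_N(u)=P(u,3\sum_{n<N}w_n(u))$.
Gluing gives a code of $g$.

Given $u$, take $n$ with $3n\leq\tau(u)<3n+3$.
No $u_i$ lies in $K_n$, since otherwise $w_0(u)=\dots=w_n(u)=1$ and $\tau(u)\geq 3n+3$.
Hence all the numbers $\rho_n(u_i)$ and $\rho_{n+1}(u_i)$ are integers.
As only one coordinate of the path moves at a time, two coordinates of $g(u)$ are integers.
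\end{proof}

\subsection{Storing a sequence in three coordinates}

For $u\in\R^3$, define
\[D(u)=\operatorname{median}\bigl(d(u_1,\Z),\ d(u_2,\Z),\ d(u_3,\Z)\bigr).\]
The function $D$ is $1$-Lipschitz.
If two coordinates of $u$ are congruent to $h\in[0,1/2]$ modulo $1$, then $D(u)=h$.

\begin{Lemma}[$\RCA+\neg\WKL$]\label{lem:store}
Let $X$ be a Polish space, and let $h_k\colon X\to[0,1/2]$, $k\in\N$, be a sequence of Lipschitz functions.
There is a continuous map $f\colon X\to\R^3$ such that
\[|D(10^kf(x))-h_k(x)|\leq 1/6\qquad\text{for all $x\in X$ and $k\in\N$.}\]
\end{Lemma}

\begin{proof}
Put $e=(1,1,1)$, and define
\begin{equation}\label{eq:rec}
F_0(x)=h_0(x)e,\qquad F_{k+1}(x)=g(10F_k(x))+h_{k+1}(x)e.
\end{equation}
Claim \ref{claim:rec} below justifies this recursion in $\RCA$.
By Lemma \ref{lem:round}, we have $D(F_k(x))=h_k(x)$ and $\|F_{k+1}(x)-10F_k(x)\|\leq 3/2$.
Therefore the maps $10^{-k}F_k$ converge uniformly to a continuous map $f$ with
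\[\|10^kf(x)-F_k(x)\|\leq\frac32\sum_{j\geq 1}10^{-j}=\frac16.\]
Since $D$ is $1$-Lipschitz, the lemma follows.
\end{proof}

The recursion needs justification because $\RCA$ does not prove that arbitrary continuous maps can be iterated \cite{FSY}.
This is the purpose of the second part of Lemma \ref{lem:round}.

\begin{Claim}\label{claim:rec}
There is a sequence $(F_k)_{k\in\N}$ of total continuous maps satisfying \eqref{eq:rec}.
\end{Claim}

\begin{proof}
Define $F^N_k$ by \eqref{eq:rec} with $g_N$ in place of $g$.
This double sequence of Lipschitz maps exists by primitive recursion, since the Lipschitz constants tell us in advance how precisely each step must be computed.
Consider the open sets
\[E^N_k=\{x\in X:10F^N_j(x)\in O_N\text{ for all }j<k\}.\]
Let $x\in E^N_k$ and $M\geq N$.
As $g_M=g_N$ on $O_N$, $\Pi^0_1$-induction on $j$ gives $F^M_j(x)=F^N_j(x)$ for all $j\leq k$.
In particular, $x\in E^M_{k+1}$ if $M$ is so large that $10F^N_k(x)\in O_M$.
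So for fixed $x$, $\Sigma^0_1$-induction on $k$ proves $\exists N\,(x\in E^N_k)$.
Thus, for each $k$, the sets $E^N_k$ cover $X$ and the maps $F^N_k$ agree on their overlaps.
Glue them to obtain $F_k$.
The recursion step holds on each $E^N_{k+1}$, hence everywhere.
\end{proof}

\subsection{Every Polish space embeds into $\R^3$}

\begin{Theorem}[$\RCA+\neg\WKL$]\label{thm:embed}
Every Polish space $X$ has a topological embedding into $\R^3$.
\end{Theorem}

\begin{proof}
List the basic balls of $X$ as $B_k=B(a_k,q_k)$.
Let $f$ be given by Lemma \ref{lem:store} for the functions $h_k(x)=\frac12\min\{1,d(x,a_k)/q_k\}$, and write $D_k(y)=D(10^ky)$.
Then
\begin{align}
d(x,a_k)<q_k/6&\implies D_k(f(x))<1/12+1/6=1/4,\label{eq:in}\\
x\notin B_k&\implies D_k(f(x))\geq 1/2-1/6>1/4.\label{eq:out}
\end{align}
This already shows that $f$ is injective.
The inverse should send $\{y:D_k(y)<1/4\}$ into $B_k$.
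To keep its code consistent off the range of $f$, we use the smaller open set $W_k$ of all $y\in\R^3$ such that
\[D_k(y)<1/4\quad\text{and}\quad(\forall j<k)\ \bigl[D_j(y)>1/4\ \text{ or }\ d(a_j,a_k)<q_j+q_k\bigr].\]
Let $(c,r)\Psi(b,s)$ hold if, for some $k$, $B(c,r)$ is formally inside a ball of $W_k$ and $B_k$ is formally inside $B(b,s)$.
If $W_j$ meets $W_k$, then $d(a_j,a_k)<q_j+q_k$.
Hence $\Psi$ is consistent, and it codes a partial continuous function $\psi$.

Fix $x\in X$.
If $d(x,a_k)<q_k/6$, then $f(x)\in W_k$.
Indeed, the first condition is \eqref{eq:in}; and for each $j$, either $x\notin B_j$ and \eqref{eq:out} applies, or $x\in B_j\cap B_k$ and so $d(a_j,a_k)<q_j+q_k$.
There are such $k$ with $q_k$ arbitrarily small, so $\psi(f(x))$ is defined.
By \eqref{eq:out}, $f(x)\in W_k$ always implies $x\in B_k$.
Therefore $\psi(f(x))=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)$\Rightarrow$(1)]
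If $\WKL$ fails, then Theorem \ref{thm:embed} embeds $\R^4$ into $\R^3$, so (4) fails.
\end{proof}

\section{Proof of (1)$\Rightarrow$(2)}\label{sec:forward}

We follow Kulpa \cite{Kulpa} and Tao \cite[Section 6.2]{Tao}, using McShane's formula \cite{McShane} in place of the Tietze and Weierstrass theorems, and counting in place of measure.
We may assume $m\geq 1$.
A {\em cube} is a closed ball in $\R^m$ with rational center and positive rational radius.
We need two standard facts.

\begin{Fact}[Heine--Borel; see {\cite[Section IV.1]{Simpson}}]\label{fact:HB}
$\WKL_0$ proves that every sequence of open sets covering a closed subset of a cube has a finite subcover.
\end{Fact}

\begin{Fact}[Shioji--Tanaka \cite{ShTa}; see {\cite[Section IV.7]{Simpson}}]\label{fact:BFT}
$\WKL_0$ proves that every continuous map of a cube into itself has a fixed point.
\end{Fact}

\begin{Lemma}[$\WKL_0$]\label{lem:hit}
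Let $Q\subseteq\R^m$ be a cube and $f\colon Q\to\R^m$ a continuous injection.
Suppose that $a\in Q$, $c\in\R^m$ and a rational $\varepsilon>0$ satisfy
\begin{equation}\label{eq:hit}
\|f(a)-c\|<\varepsilon<\|f(x)-c\|\qquad\text{for all }x\in\partial Q.
\end{equation}
Then $c\in f[Q]$.
\end{Lemma}

\begin{proof}
Since $a\notin\partial Q$, there is a rational $\eta>0$ such that
\begin{equation}\label{eq:eta}
\|x-a\|\leq 2\eta\implies x\in Q\ \text{ and }\ \|f(x)-c\|<\varepsilon.
\end{equation}

We first find a Lipschitz map $G\colon\R^m\to\R^m$ with $\|G(f(x))-x\|\leq\eta$ on $Q$.
By injectivity, the increasing open sets
\[\{(x,x'):\|x-x'\|<\eta+L\|f(x)-f(x')\|\},\qquad L=1,2,\dots,\]
cover $Q\times Q$.
By Fact \ref{fact:HB}, a single $L$ suffices.
By the same fact, there is a finite set $A$ of rational points of $Q$ such that every $x\in Q$ satisfies $\|x-q\|+L\|f(x)-f(q)\|<\eta$ for some $q\in A$.
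Define the coordinates of $G$ by
\[G_i(y)=\min_{q\in A}\bigl(q_i+L\|y-f(q)\|\bigr).\]
Then $G$ is $L$-Lipschitz.
At $y=f(x)$, every term exceeds $x_i-\eta$ by the choice of $L$, and some term is below $x_i+\eta$ by the choice of $A$, as required.

Next, let $S=\{y:\|y-c\|=\varepsilon\}$.
We find $v\notin G[S]$ with $\|v-a\|\leq\eta$.
Cutting each face of $S$ into a grid of $N^{m-1}$ cells shows that $G[S]$ is covered by $2mN^{m-1}$ open balls of radius $2L\varepsilon/N$.
Each of these contains at most $C=(4L\varepsilon/\eta+1)^m$ of the $N^m$ points of $a+(\eta/N)\{0,\dots,N-1\}^m$.
For $N>2mC$, one of these points is therefore missed, and we take it as $v$.
(The finite sets being counted exist by bounded $\Sigma^0_1$-comprehension.)

Now suppose that $c\notin f[Q]$.
Then the map
\[H(x)=G\left(c+\max\left\{1,\frac{\varepsilon}{\|f(x)-c\|}\right\}(f(x)-c)\right)\]
is continuous on $Q$, and it omits the value $v$.
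Indeed, if $\|f(x)-c\|\leq\varepsilon$, then $H(x)\in G[S]$.
Otherwise $H(x)=G(f(x))$ is within $\eta$ of $x$, while $\|x-a\|>2\eta$ by \eqref{eq:eta}, so $\|H(x)-a\|>\eta$.

Let $p\colon\R^m\to Q$ be the retraction which truncates each coordinate.
By Fact \ref{fact:BFT}, there is $x\in Q$ with $x=p(z)$, where $z=x-H(x)+v$.
Since $H(x)\neq v$, we have $p(z)\neq z$, so $z\notin Q$ and $x\in\partial Q$.
But then $H(x)=G(f(x))$ by \eqref{eq:hit}, whence $\|z-a\|\leq\|x-H(x)\|+\|v-a\|\leq 2\eta$.
By \eqref{eq:eta}, $z\in Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)$\Rightarrow$(2)]
Let $\varphi(c)$ say that \eqref{eq:hit} holds for some cube $Q$ contained in a ball of $U$, some rational point $a\in Q$ and some rational $\varepsilon>0$.
By Lemma \ref{lem:hit}, $\varphi(c)$ implies $c\in f[U]$.
Conversely, let $c=f(x_0)$ with $x_0\in U$, and take such a cube $Q$ with $x_0$ in its interior.
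By injectivity and Fact \ref{fact:HB}, there is a rational $\varepsilon>0$ with $\|f(x)-c\|>\varepsilon$ on $\partial Q$.
Any rational point $a$ close enough to $x_0$ then witnesses $\varphi(c)$.

Finally, $\varphi$ is equivalent to a $\Sigma^0_1$ formula.
By Fact \ref{fact:HB}, the second inequality of \eqref{eq:hit} holds on $\partial Q$ if and only if the code of $f$ has finitely many entries $(a_j,r_j)\Phi(b_j,s_j)$ such that $\|b_j-c\|>\varepsilon+s_j$ and the balls $B(a_j,r_j)$ cover $\partial Q$.
This covering condition is decidable, since the balls are rational boxes.
Hence $f[U]=\{c:\varphi(c)\}$ has a code as an open set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLMP}
V.~Brattka, S.~Le Roux, J.~S.~Miller and A.~Pauly.
Connected choice and the Brouwer fixed point theorem.
{\em J. Math. Log.}, 19, 2019. arXiv:1206.4809.

\bibitem{FSY}
H.~Friedman, S.~G.~Simpson and X.~Yu.
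Periodic points and subsystems of second-order arithmetic.
{\em Ann. Pure Appl. Logic}, 62:51--64, 1993.

\bibitem{Kihara}
T.~Kihara.
The Brouwer invariance theorems in reverse mathematics.
{\em Forum Math. Sigma}, 8, 2020. doi:10.1017/fms.2020.52, arXiv:2002.10715.

\bibitem{Kulpa}
W.~Kulpa.
Poincar\'e and domain invariance theorem.
{\em Acta Univ. Carolin. Math. Phys.}, 39:127--136, 1998.

\bibitem{McShane}
E.~J.~McShane.
Extension of range of functions.
{\em Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{Orevkov}
V.~P.~Orevkov.
A constructive mapping of the square onto itself displacing every constructive point.
{\em Soviet Math. Dokl.}, 4:1253--1256, 1963.

\bibitem{Ostrand}
P.~A.~Ostrand.
Dimension of metric spaces and Hilbert's problem 13.
{\em Bull. Amer. Math. Soc.}, 71:619--622, 1965.

\bibitem{Schoenberg}
I.~J.~Schoenberg.
On the Peano curve of Lebesgue.
{\em Bull. Amer. Math. Soc.}, 44:519, 1938.

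\bibitem{ShTa}
N.~Shioji and K.~Tanaka.
Fixed point theory in weak second-order arithmetic.
{\em Ann. Pure Appl. Logic}, 47:167--188, 1990.

\bibitem{Simpson}
S.~G.~Simpson.
{\em Subsystems of Second Order Arithmetic}.
Cambridge University Press, second edition, 2009.

\bibitem{Stillwell}
J.~Stillwell.
{\em Reverse Mathematics: Proofs from the Inside Out}.
Princeton University Press, 2018.

\bibitem{Tao}
T.~Tao.
{\em Hilbert's Fifth Problem and Related Topics}.
Graduate Studies in Mathematics 153, American Mathematical Society, 2014.

\end{thebibliography}

\end{document}
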